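# A short proof of Shramchenko's theorem on real doubles of Hurwitz Frobenius manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shramchenko proved that a Hurwitz space, regarded as a real manifold, carries Frobenius structures with prepotential $\frac12\mathcal F[\Psi,\Psi]$. We derive this theorem from one application of the residue theorem and a count of dimensions. The proof covers every genus, every ramification profile over infinity and every primary differential. It gives the flat coordinates, the Euler field, the prepotential and its exact Hessian.

## 1. Introduction

Dubrovin [D, Lecture 5] constructed Frobenius structures on Hurwitz spaces and expressed their prepotentials through a pairing of multivalued differentials; see also Krichever [K]. Shramchenko [S1] constructed their *real doubles*, whose canonical coordinates are the branch points and their complex conjugates. Her main theorem [S1, Theorem 11] completes this construction by giving the prepotential and its second derivatives.

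**Previous proofs.** The proof in [S1] has four stages.

1. Rauch's formulas give variational formulas for the Schiffer and Bergman kernels. These give the Darboux–Egoroff equations, and hence flatness.
2. Flat coordinates are found from the Christoffel symbols. Their Jacobian is found from expansions of a differential $\Psi$.
3. The pairing $\mathcal F$ is shown to be symmetric on primary differentials up to constants, and the Gram matrix of the metric is computed.
4. The quantity $\mathcal F[\Psi,\Phi_A]$ is expanded into more than twenty terms, which are reassembled separately for the different types of primary differential $\Phi_A$.

The sequel [S2] extends this kernel formalism to deformations. The later treatments [DNOPS], [R] and [M] concern holomorphic Hurwitz Frobenius structures. Earlier, Dzhamay [Dz] obtained WDVV solutions from real-normalized differentials with one puncture. I know of no proof of the theorem on real doubles other than Shramchenko's.

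**What is new.** The contribution of this paper is a simpler proof, based on two observations.

* Start with the single-valued harmonic functions that have simple poles at the ramification points. The primary differentials come from a dual basis of this space. This gives their existence, the Gram matrix and the flat coordinates together.
* Differentiate $\frac12\mathcal F[\Psi,\Psi]$ *twice* before simplifying. Both terms that still contain $\Psi$ then vanish. So the singular part of $\Psi$ is never computed, and symmetry of $\mathcal F$ is not needed to obtain the prepotential.

The proof uses no bidifferentials, Darboux–Egoroff equations or Christoffel symbols, and no result of [S1]. It also supplies some additive constants missing from the printed formulas; see Section 5.

Several ingredients are older. Integration around the cut surface is Riemann's method, used in this subject in [D], [K] and [Dz]. Differentiating an Abelian integral $p$ at fixed $\lambda$, and using the vanishing of $p\,d\lambda$ at the ramification points, are ideas of Krichever and Dubrovin. The correspondence between tangent vectors and primary differentials is Dubrovin's. A dimension count for it in the holomorphic case appears in [M].

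## 2. The theorem

### Coverings

Let $\Sigma$ be a compact connected Riemann surface of genus $g$. Let $\lambda$ be a meromorphic function on it with poles $\infty_0,\dots,\infty_m$ of orders $N_0,\dots,N_m$. Assume that the zeros $P_1,\dots,P_L$ of $d\lambda$ are simple. Since $d\lambda$ has degree $2g-2$,

$$L=2g+2m+\sum_{l=0}^m(N_l-1).\tag{1}$$

The values $\lambda_j=\lambda(P_j)$ are local coordinates on the Hurwitz space. The local parameters on $\Sigma$ are $x_j=\sqrt{\lambda-\lambda_j}$ at $P_j$ and $z_l=\lambda^{-1/N_l}$ at $\infty_l$.

Put $P_{L+j}=P_j$, $\lambda_{L+j}=\bar\lambda_j$ and $x_{L+j}=\bar x_j$. From now on **$j$ runs from $1$ to $2L$**. Write $\partial_j=\partial/\partial\lambda_j$, and let $\omega(j)$ be the coefficient of $dx_j$ in a form $\omega$ at $P_j$. As in [S1], tensors live on the complexified tangent bundle, and coordinates are $2L$ complex functions with independent differentials.

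We write $\lambda^+=\lambda$ and $\lambda^-=\bar\lambda$, and likewise $z_l^\pm$. The $(1,0)$ and $(0,1)$ parts of a form $\omega$ are $\omega^+$ and $\omega^-$. The residue of $\omega^\pm$ is its coefficient of $dz^\pm/z^\pm$.

Choose an unramified point $P_0$ with $\lambda(P_0)=0$. Cut $\Sigma$ along canonical cycles $a_k,b_k$ based at $P_0$, and along arcs $\gamma_l$ from $P_0$ to $\infty_l$. The cuts avoid the ramification points $P_j$ and leave a disc $\Pi$ with oriented boundary

$$a_1b_1a_1^{-1}b_1^{-1}\cdots a_gb_ga_g^{-1}b_g^{-1}\,\gamma_0\gamma_0^{-1}\cdots\gamma_m\gamma_m^{-1}.$$

A *jump* across a cut is the value on the left bank minus the value on the right bank. Fix a branch of $\log z_l$ in $\Pi$ near $\infty_l$, and the conjugate branch of $\log\bar z_l$.

All statements are local on the Hurwitz space. When the branch points move slightly, a neighbourhood of the cuts stays fixed, together with the function $\lambda$ on it. Derivatives in the moduli are taken at fixed $\lambda$.

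### The pairing

Call $\omega=dG^++dG^-$ *admissible* if the following conditions hold.

* The functions $G^+$ and $\overline{G^-}$ are meromorphic in $\Pi$. They extend holomorphically to all boundary points other than the $\infty_l$.
* Across each cycle $\Gamma\in\{a_k,b_k\}$, the form $\omega^\pm$ jumps by $dJ_\Gamma^\pm$, where $J_\Gamma^\pm$ is a polynomial in $\lambda^\pm$ without constant term.
* Near $\infty_l$ there is a convergent expansion
$$G^\pm=R_l^\pm\log z_l^\pm+S_l^\pm+C_l^\pm+(\text{positive powers of }z_l^\pm).\tag{2}$$
Here $R_l^\pm$ is a polynomial in $\lambda^\pm$, $S_l^\pm$ is a finite combination of negative powers of $z_l^\pm$, and $C_l^\pm$ is a constant.

Call $\omega$ *regular* if, in addition, it has no poles in $\Pi$. The *data* of $\omega$ are the $R_l^\pm$, $S_l^\pm$, $J_\Gamma^\pm$ and the periods $\int_\Gamma\omega$. Put

$$\{\omega,\theta\}=\sum_k\Big(\int_{a_k}\omega\int_{b_k}\theta-\int_{b_k}\omega\int_{a_k}\theta\Big).$$

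Shramchenko's pairing of admissible forms is

$$\mathcal F[\omega,\theta]=\sum_\pm\Bigg(\sum_l\Big(\mathrm{v.p.}\!\int_{\gamma_l}R_l^\pm\theta^\pm-\operatorname*{res}_{\infty_l}S_l^\pm\theta^\pm\Big)\pm\frac1{2\pi i}\sum_\Gamma\int_\Gamma J_\Gamma^\pm\theta^\pm\Bigg)+\frac{\{\omega,\theta^+\}}{2\pi i},\tag{3}$$

where $R,S,J$ belong to $\omega$. **It depends on its first argument only through the data.**

The principal value is the constant term in the expansion of $\int_{P_0}^Q$ in powers of $z_l^\pm(Q)$ and $\operatorname{Log}z_l^\pm(Q)$. Here $\operatorname{Log}$ is the mean of the values of $\log$ on the two banks of $\gamma_l$. Either bank may be used for $\theta$ in (3), because its jumps are differentials of polynomials in $\lambda^\pm$ and $\lambda(P_0)=0$.

The pairing involves only the fixed neighbourhood of the cuts. Each principal value becomes an ordinary integral after finitely many terms of the expansion are subtracted. Hence $\mathcal F$ obeys the Leibniz rule for smooth families with bounded pole orders and degrees.

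### Primary differentials

The following table lists sets of data $D_A$. If $\omega$ has data $D_A$, then (3) reduces to $\mathcal F[\omega,\theta]=I_A[\theta]$. The last two columns define functionals $Y^A$ and degrees $d_A$.

| $A$ | nonzero entries of $D_A$ | $I_A[\theta]$ | $Y^A$ | $d_A$ |
|---|---|---|---|---|
| $t_\pm^{l;\alpha}$ | $S_l^\pm=-(z_l^\pm)^{-\alpha}/\alpha$ | $\frac1\alpha\operatorname{res}_{\infty_l}(z_l^\pm)^{-\alpha}\theta^\pm$ | $-N_lI_{t_\pm^{l;N_l-\alpha}}$ | $\alpha/N_l$ |
| $v_\pm^l$ | $S_l^\pm=-\lambda^\pm$ | $\operatorname{res}_{\infty_l}\lambda^\pm\theta^\pm$ | $-I_{w_\pm^l}$ | $1$ |
| $w_\pm^l$ | $R_l^\pm=1,\ R_0^\pm=-1$ | $\mathrm{v.p.}\int_{\gamma_l-\gamma_0}\theta^\pm$ | $-I_{v_\pm^l}$ | $0$ |
| $r^k$ | $J_{a_k}^+=-2\pi i\lambda,\ J_{a_k}^-=2\pi i\bar\lambda$ | $-\int_{a_k}(\lambda\theta^++\bar\lambda\theta^-)$ | $I_{s^k}$ | $1$ |
| $u^k$ | $J_{b_k}^+=2\pi i\lambda,\ J_{b_k}^-=-2\pi i\bar\lambda$ | $\int_{b_k}(\lambda\theta^++\bar\lambda\theta^-)$ | $-I_{t^k}$ | $1$ |
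| $s^k$ | $\int_{a_k}\omega=1$ | $\frac1{2\pi i}\int_{b_k}\theta^+$ | $I_{r^k}$ | $0$ |
| $t^k$ | $\int_{b_k}\omega=1$ | $-\frac1{2\pi i}\int_{a_k}\theta^+$ | $-I_{u^k}$ | $0$ |

In the first row $0\le l\le m$ and $1\le\alpha<N_l$. In the other rows $1\le l\le m$ and $1\le k\le g$. By (1) there are exactly $2L$ labels $A$.

The fourth column says that $I_A=-\sum_B\eta_{AB}Y^B$, where $\eta$ is the invertible symmetric matrix with nonzero entries

$$\eta_{t_\pm^{l;\alpha},\,t_\pm^{l;N_l-\alpha}}=\frac1{N_l},\qquad \eta_{v_\pm^l,\,w_\pm^l}=1,\qquad \eta_{r^k,s^k}=-1,\qquad\eta_{u^k,t^k}=1.$$

The *primary differential* $\Phi_A$ is the regular form with data $D_A$. Lemma 2 proves that it exists and is unique. Put $H_{AB}=\mathcal F[\Phi_A,\Phi_B]=I_A[\Phi_B]$.

Let $\Phi=\sum_A\beta^A\Phi_A$ with constant coefficients; for example, $\Phi$ may be a single primary differential. Let $p^\pm$ be the primitive of $\Phi^\pm$ with $C_0^\pm=0$. Define

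$$\Psi=p^+d\lambda+p^-d\bar\lambda,\qquad F=\tfrac12\mathcal F[\Psi,\Psi],\qquad \xi^A=Y^A[\Phi],$$

$$ds^2=\tfrac12\sum_j\Phi(j)^2d\lambda_j^2,\qquad \partial_j\cdot\partial_{j'}=\delta_{jj'}\partial_j,\qquad e=\sum_j\partial_j,\qquad E=\sum_j\lambda_j\partial_j.$$

We work where $ds^2$ is nondegenerate, that is, where all $\Phi(j)\ne0$.

**Theorem.**

**(a)** *The $\xi^A$ are coordinates. With $\partial_A=\partial/\partial\xi^A$,*
$$ds^2(\partial_A,\partial_B)=\eta_{AB},\qquad e=-\sum_A\beta^A\partial_A,\qquad\partial_A\Psi=\Phi_A.$$

**(b)** *The function $F$ satisfies*
$$\partial_A\partial_BF=\tfrac12(H_{AB}+H_{BA}),\tag{4}$$
$$\partial_A\partial_B\partial_CF=-\frac12\sum_j\frac{\Phi_A(j)\Phi_B(j)\Phi_C(j)}{\Phi(j)}=ds^2(\partial_A\cdot\partial_B,\partial_C).\tag{5}$$

**(c)** *Suppose that all $A$ with $\beta^A\neq0$ have the same degree $d_\Phi$. Then*
$$\operatorname{Lie}_Eds^2=(1+2d_\Phi)\,ds^2,\qquad E\xi^A=(1+d_\Phi-d_A)\,\xi^A+\epsilon^A.$$
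*The constants $\epsilon^A$ vanish, except that $\epsilon^{v_\pm^l}=\rho_0^\pm/N_0-\rho_l^\pm/N_l$, where $\rho_l^\pm=\operatorname{res}_{\infty_l}\Phi^\pm$. The structure $(ds^2,\cdot,e,E)$ is a semisimple Frobenius manifold of charge $1-2d_\Phi$. Its prepotential $F$ solves the WDVV equations, and $EF-(2+2d_\Phi)F$ is a polynomial in $\xi$ of degree at most two.*

**(d)** *The antisymmetric matrix $K_{AB}=H_{AB}-H_{BA}$ is constant. Up to antisymmetry, its only nonzero entries are*
$$K_{s^k,t^k}=\frac1{2\pi i},\qquad K_{w_\pm^l,\,w_\pm^n}=\pm\pi i\operatorname{sgn}(l-n).$$
*Thus $\partial_A\partial_BF=\mathcal F[\Phi_A,\Phi_B]-\frac12K_{AB}$.*

## 3. Three lemmas

We use the following classical facts [FK, B]. Normalized Abelian differentials of the first and second kind exist and vary holomorphically with the surface and the prescribed pole. The period matrix $\mathbb B$ of the normalized holomorphic differentials $\varpi_k$ has invertible imaginary part.

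Let $x$ be a holomorphic coordinate centred at a point $P$. Take the normalized differential with principal part $d(1/x)$, and cancel its $b$-periods by adding a combination of the $\varpi_k-\overline{\varpi_k}$. Integrating gives a single-valued function $h$, harmonic on $\Sigma\setminus\{P\}$, with $h-1/x$ harmonic at $P$. Call it a *dipole* for $x$. Its conjugate is a dipole for $\bar x$. For $P\in\Pi$, the form $dh$ is admissible and **has zero data**.

**Lemma 1.** *Let $\omega=dG^++dG^-$ be regular. Let $\theta$ be admissible, with $\theta^+$ and $\overline{\theta^-}$ meromorphic on all of $\Sigma$ and with at most simple poles at the $\infty_l$. Then*

$$\mathcal F[\omega,\theta]=\sum_\pm\sum_{P\in\Pi}\operatorname*{res}_PG^\pm\theta^\pm+\sum_{\pm,\,l}C_l^\pm\operatorname*{res}_{\infty_l}\theta^\pm+\frac{\{\omega^-,\theta\}}{2\pi i}.\tag{6}$$

*In particular, if $h$ is a dipole for a holomorphic or antiholomorphic coordinate $x$ at $P\in\Pi$, then*

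$$\mathcal F[\omega,dh]=-(\text{coefficient of }dx\text{ in }\omega\text{ at }P).\tag{7}$$

*Hence a regular form is determined by its data.*

*Proof.* Remove small discs $|z_l|<\varepsilon$ from $\Pi$, and integrate $G^+\theta^+/2\pi i$ over the boundary. We omit the superscript $+$ for the moment.

The jumps of $G$ across $a_k$ and $b_k$ are $J_{a_k}-\int_{b_k}\omega$ and $J_{b_k}+\int_{a_k}\omega$. The constants are read off at the corners of $\Pi$, where $\lambda=0$. So the cycles contribute
$$\frac1{2\pi i}\Big(\sum_\Gamma\int_\Gamma J_\Gamma\theta+\{\omega,\theta\}\Big).$$

The jump of $G$ across $\gamma_l$ is $2\pi iR_l$. Let $\gamma_l$ meet the small circle at $Q$. By (2), the two banks and the circle contribute
$$\int_{P_0}^QR_l\theta-\frac1{2\pi i}\oint R_l\theta\,\log z_l-\operatorname*{res}_{\infty_l}S_l\theta-C_l\operatorname*{res}_{\infty_l}\theta,$$
where $\oint$ runs counterclockwise from $Q$ to $Q$. Write $R_l\theta=dU+c\,dz_l/z_l$, with $U$ a Laurent series without constant term. Integration by parts gives
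$$\frac1{2\pi i}\oint R_l\theta\,\log z_l=U(Q)+c\operatorname{Log}z_l(Q).$$
So the first two terms of the contribution add up to $\mathrm{v.p.}\int_{\gamma_l}R_l\theta$.

Apply the residue theorem. Do the same for $\overline{G^-\theta^-}$, conjugate the result, and add. Since
$$\{\omega^+,\theta^+\}-\{\omega^-,\theta^-\}=\{\omega,\theta^+\}-\{\omega^-,\theta\},$$
we obtain (6).

For $\theta=dh$ the last two terms of (6) vanish, and the residue at $P$ gives (7). If $\omega$ has zero data, (7) shows that it vanishes at every point of $\Pi$. ∎

Let $h_j$ be the dipole for $x_j$ with $h_j(\infty_0)=0$, and put
$$V=\operatorname{span}_{\mathbb C}(h_1,\dots,h_{2L}).$$
On $\Pi$, each $h\in V$ splits uniquely as $h^++h^-$, with $h^+$ and $\overline{h^-}$ meromorphic and $h^\pm(\infty_0)=0$. Define
$$\widehat h=h^+d\lambda+h^-d\bar\lambda.$$
For $j\le L$ we have $d\lambda=2x_j\,dx_j$ near $P_j$. So $\widehat h$ has no poles in $\Pi$, and $\widehat h(j)$ is twice the coefficient of $h_j$ in $h$, for every $j\le 2L$.

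**Lemma 2.** *For $h\in V$, the form $\widehat h$ is regular with data $\sum_AY^A[dh]\,D_A$. The primary differentials exist, are unique, and depend real-analytically on the moduli. The functions $f_A=\frac12\sum_j\Phi_A(j)h_j$ satisfy*

$$\widehat{f_A}=\Phi_A,\qquad Y^B[df_A]=\delta_A^B.\tag{8}$$

*Moreover,*

$$\tfrac12\sum_j\Phi_A(j)\Phi_B(j)=\eta_{AB}.\tag{9}$$

*Proof.* We read off the three kinds of data.

*Poles.* If $h^+=\sum_{n\ge0}c_nz^n$ at $\infty_l$, with $z=z_l$ and $N=N_l$, then
$$\int h^+d\lambda=c_0\lambda+\sum_{\alpha=1}^{N-1}Nc_{N-\alpha}\frac{z^{-\alpha}}\alpha-Nc_N\log z+(\text{a power series}).$$
Here $c_\alpha=I_{t_+^{l;\alpha}}[dh]$. For $l\geq1$, also $c_0=I_{w_+^l}[dh]$ and $Nc_N=I_{v_+^l}[dh]$. For $l=0$ we have $c_0=0$. The coefficients $R_l^+=-\operatorname{res}_{\infty_l}\lambda\,dh^+$ of the logarithms sum to zero, because the meromorphic differential $\lambda\,dh^+$ has no residue at any $P_j$. The same holds for $h^-$. This gives the first three rows of the table.

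*Jumps.* Since $dh$ has no periods, $h^\pm$ jumps by $\mp\int_{b_k}dh^+$ across $a_k$ and by $\pm\int_{a_k}dh^+$ across $b_k$. This gives the rows $r^k$ and $u^k$.

*Periods.* Since $\lambda(P_0)=0$, integration by parts gives $\int_\Gamma\widehat h=-\int_\Gamma(\lambda\,dh^++\bar\lambda\,dh^-)$. This gives the rows $s^k$ and $t^k$.

If all $Y^A[dh]$ vanish, then $\widehat h=0$ by Lemma 1, so $h=0$. There are $2L=\dim V$ functionals $h\mapsto Y^A[dh]$, so they form a basis of $V^*$. Let $(f_A)$ be the dual basis of $V$. It is real-analytic in the moduli, because the $h_j$ are.

The regular form $\widehat{f_A}$ has data $D_A$, and by Lemma 1 it is the only one. This proves (8) and the formula for $f_A$. Finally, (7) says that

$$I_A[dh_j]=-\Phi_A(j),\tag{10}$$

so $\eta_{AB}=-I_A[df_B]=\frac12\sum_j\Phi_A(j)\Phi_B(j)$. ∎

**Lemma 3.** *For every constant combination $\Phi$ of primary differentials,*

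$$\partial_jp^\pm=-\tfrac12\Phi(j)\,h_j^\pm,\qquad\text{and hence}\qquad\partial_j\Phi=-\tfrac12\Phi(j)\,dh_j.\tag{11}$$

*Proof.* The jumps of $p=p^++p^-$ and its singular parts at the $\infty_l$ are determined by the data of $\Phi$, which are constant. So $\partial_jp$ is single-valued on $\Sigma$ and harmonic away from $P_1,\dots,P_L$. Also $\partial_jp^\pm(\infty_0)=0$.

Near $P_n$, for $n\le L$, the function $p$ is a power series in $x_n$ plus a power series in $x_{L+n}$, with coefficients smooth in the moduli. At fixed $\lambda$ we have $\partial_jx_{j'}=-\delta_{jj'}/(2x_j)$. So the only singular term of $\partial_jp$ is $-\Phi(j)/(2x_j)$.

Thus $\partial_jp+\frac12\Phi(j)h_j$ is harmonic on the compact surface $\Sigma$ and vanishes at $\infty_0$. It is therefore zero, and uniqueness of the splitting gives (11). ∎

## 4. Proof of the theorem

**(a) Flat coordinates.** Define vector fields
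$$X_A=-\sum_j\frac{\Phi_A(j)}{\Phi(j)}\,\partial_j.\tag{12}$$
By (11), $X_Ap^\pm=f_A^\pm$. Hence, by (8),
$$X_A\xi^B=Y^B[df_A]=\delta_A^B,\qquad X_A\Psi=\widehat{f_A}=\Phi_A.$$
So the $\xi^A$ are coordinates and $\partial_A=X_A$. Equation (9) now reads $ds^2(\partial_A,\partial_B)=\eta_{AB}$, and (12) gives $\sum_A\beta^A\partial_A=-e$.

**(b) The prepotential.** By (11), $\partial_A\partial_B\Psi=\partial_A\Phi_B=dh$ for some $h\in V$. The Leibniz rule gives
$$2\,\partial_A\partial_BF=H_{AB}+H_{BA}+\mathcal F[dh,\Psi]+\mathcal F[\Psi,dh].$$

The third term vanishes because $dh$ has zero data.

For the fourth term, note that $\Psi$ is regular. Indeed, $p^\pm$ has jumps polynomial in $\lambda^\pm$, and at $\infty_l$ it is a Laurent series plus a constant multiple of $\log z_l^\pm$. Also $\Psi(j)=0$ for all $j$, because $d\lambda$ vanishes at $P_j$. So the fourth term vanishes by (7). This proves (4).

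By (11) and (10),
$$\partial_jH_{AB}=I_A[\partial_j\Phi_B]=\tfrac12\Phi_A(j)\Phi_B(j).\tag{13}$$
Applying $\partial_C=X_C$ to (4) gives the first equality in (5). The second follows from (12).

**(c) Homogeneity.** The flow of $E$ replaces $(\Sigma,\lambda)$ by $(\Sigma,\kappa\lambda)$, with $\kappa>0$. For $\kappa$ near $1$ the cuts move by a small isotopy with fixed endpoints, which changes no integral. The local parameters become $\kappa^{1/2}x_j$ and $\kappa^{-1/N_l}z_l$.

Comparing data shows that $\Phi_A$ becomes $\kappa^{d_A}\Phi_A$. Therefore
$$E\,\Phi_A(j)=(d_A-\tfrac12)\,\Phi_A(j),\tag{14}$$
which gives the formula for $\operatorname{Lie}_Eds^2$.

By the table, $I_A$ becomes $\kappa^{d_A}I_A$ on primary differentials $\theta$, with one exception. The discarded logarithm shifts, so $\mathrm{v.p.}\int_{\gamma_l}\theta^\pm$ gains $N_l^{-1}\log\kappa\,\operatorname{res}_{\infty_l}\theta^\pm$. Each $Y^A$ is a multiple of some $I_B$ with $d_B=1-d_A$, so the formula for $E\xi^A$ follows. The exception affects $H_{AB}$ only when both labels have type $w$. Hence

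$$EH_{AB}=(d_A+d_B)H_{AB}\qquad\text{whenever }d_A+d_B>0.\tag{15}$$

We can now check Dubrovin's axioms. By its definition, the product is commutative, associative, semisimple and compatible with $ds^2$, has unit $e$, and satisfies $\operatorname{Lie}_E(\cdot)=\cdot$. By (a), the metric is flat and $e$ is parallel. By (5), the covariant derivative of the tensor $ds^2(X\cdot X',X'')$ is totally symmetric. The field $E$ is affine in flat coordinates and rescales the metric with charge $1-2d_\Phi$. By (5) again, associativity is the WDVV system for $F$.

Finally, (5) and (14) show that $F_{ABC}=\partial_A\partial_B\partial_CF$ is homogeneous of degree $d_A+d_B+d_C-d_\Phi-1$. Adding the weights of $\xi^A,\xi^B,\xi^C$ gives $\partial_A\partial_B\partial_C(EF)=(2+2d_\Phi)F_{ABC}$.

**(d) The constants in the Hessian.** By (13), $K_{AB}$ is constant. By (15), it therefore vanishes unless $d_A=d_B=0$.

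In that case $\omega=\Phi_A$ and $\theta=\Phi_B$ have no jumps and at most simple poles, so (6) applies. Let $\sigma_l^\pm=\operatorname{res}_{\infty_l}\theta^\pm$. Let $\mu_l^\pm$ be the mean of the two boundary values of $G^\pm$ at the initial point of $\gamma_l$. Then (6) and (3) give, respectively,
$$H_{AB}=\sum_{\pm,\,l}\sigma_l^\pm C_l^\pm+\frac{\{\omega^-,\theta\}}{2\pi i},\qquad H_{BA}=\sum_{\pm,\,l}\sigma_l^\pm(C_l^\pm-\mu_l^\pm)-\frac{\{\omega^+,\theta\}}{2\pi i}.$$
Hence
$$K_{AB}=\frac{\{\omega,\theta\}}{2\pi i}+\sum_{\pm,\,l}\sigma_l^\pm\mu_l^\pm.$$

The first term gives the entries $(s^k,t^k)$ and $(t^k,s^k)$. The sum vanishes unless $B=w_\pm^n$ for some $n$. In that case, crossing the arcs $\gamma_0,\dots,\gamma_n$ near $P_0$ from left to right shows that it equals
$$\mu_n^\pm-\mu_0^\pm=\mp2\pi i\big(\tfrac12R_0^\pm+R_1^\pm+\dots+R_{n-1}^\pm+\tfrac12R_n^\pm\big).$$
This is $\pm\pi i\operatorname{sgn}(l-n)$ if $A=w_\pm^l$, and zero otherwise. ∎

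## 5. Comparison with the statement in [S1]

Nothing in this section is used in the proof.

**Notation.** In [S1], $N_l=n_l+1$, and our labels with a minus sign carry bars. Formula (3) becomes the pairing of [S1] under the substitutions
$$R_l^+=c_{-1,l}-\sum_{n>0}r_{n,l}\lambda^n,\qquad S_l^+=-\sum_{n\ge0}\frac{c_{-n-2,l}}{n+1}z_l^{-n-1},\qquad J_{a_k}^+=-q_k,\qquad J_{b_k}^+=p_k,$$
and their barred analogues.

**The primary differentials agree.** The data $D_A$ are the characteristic properties listed in [S1]. The integral formulas given there also follow from (7). Let $W$ be the canonical bidifferential, with zero $a$-periods and $b$-periods $2\pi i\varpi_k$. The sum of the Schiffer and Bergman kernels is
$$T(P,Q)=W(P,Q)-\pi\sum_{k,n}(\operatorname{Im}\mathbb B)^{-1}_{kn}\,\varpi_k(P)\big(\varpi_n(Q)-\overline{\varpi_n(Q)}\big).$$
As a form in $Q$ it has zero periods and a double pole at $P$. So it equals $-dx(P)\,dh(Q)$, where $h$ is a dipole for $x$ at $P$. Thus (7) gives $\Phi_A(P)=I_A\big[T(P,\cdot)+\overline{T(P,\cdot)}\big]$, which is the definition in [S1].

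**Hypotheses.** Nondegeneracy of the metric is implicit in [S1], whose formulas divide by $\Phi(j)$. The choice of an unramified $P_0$ is also implicit, since the contours there pass through $P_0$ and avoid the ramification points.

**Principal values.** In [S1] a principal value is defined by omitting the divergent part, which leaves the additive constant in the discarded logarithm unspecified. If $\theta$ has no logarithmic terms, another choice changes (3) by a constant combination of the $\operatorname{res}_{\infty_l}R_l^\pm\theta^\pm$.

When $\Phi$ has no residues, this changes $F$ by a quadratic polynomial in the coordinates of type $w$, and changes $H$ by the Hessian of that polynomial. The theorem is then unaffected. When $\Phi$ has residues, the constant must be specified, and the mean value is the one produced by Lemma 1.

**Corrections to constants.** Part (d) gives the Hessian formula of [S1, Theorem 11], including its terms $\mp1/(4\pi i)$. It adds constants in the entries $(w_\pm^l,w_\pm^n)$ with $l\ne n$, which occur only when $m\geq2$.

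These constants are necessary, because a Hessian is symmetric and these entries of $H$ are not. This is visible already on the sphere. Take a coordinate $y$ with $y(\infty_0)=\infty$ and $y(\infty_l)=y_l$. The two pairings are then $\log(y_l-y_n)$ and $\log(y_n-y_l)$, up to a common constant.

Similarly, the shifts $\epsilon^A$ in (c) are omitted in [S1, Proposition 11]; they vanish when $\Phi$ has no residues. Neither correction changes the Frobenius structure or the third derivatives of $F$.
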